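% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\NoRunningHeads
\define\Spec{\operatorname{Spec}}
\define\ord{\operatorname{ord}}
\define\ini{\operatorname{in}}
\define\dv{\operatorname{div}}

\topmatter
\title Top Local Cohomology Need Not Have Closed Support
\endtitle
\keywords local cohomology, support, solid closure, mixed characteristic
\endkeywords
\subjclass 13D45, 13A35
\endsubjclass
\abstract A normal domain $R$, finitely generated over $\Bbb Z$, is constructed with a three-generated ideal $I$ for which the support of $H^3_I(R)$ is not closed. This answers a question of Huneke, Katz and Marley, with the least possible number of generators. The method also shows that every complete regular local ring of mixed characteristic and dimension at least three has an ideal that is not solidly closed.
\endabstract
\endtopmatter

\document

Whether the local cohomology modules of a Noetherian ring have closed support was an open problem for many years, until Bhatt and Ma gave counterexamples \cite{BM}. The top module $H^n_I(R)$ of an ideal with $n$ generators is more rigid than the others. It commutes with arbitrary base change, and its support is the locus where $I$ has cohomological dimension $n$. This locus is closed in prime characteristic \cite{K}, and in every Noetherian ring when $n\le2$ \cite{HKM}. Huneke, Katz and Marley asked in \cite{HKM} whether it is always closed.

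This note shows that the answer is no, already for $n=3$. Part of the method resembles Smith's proof that tight closure commutes with localization in binomial rings \cite{Sm}. She passes to a finite extension, uses a direct summand of a polynomial ring there, and returns by a linear map found by clearing denominators. Our direct summand exists only over $\Bbb Q$. We arrange that its denominators can be cleared in a finite extension at infinitely many points of a curve, while the local cohomology vanishes over the generic point. The same linear map shows that Hochster's solid closure \cite{Ho} is nontrivial in regular rings of mixed characteristic.

\medskip
We fix a prime number $p$, and $q$ always denotes a power of $p$. If $I\subset R$ has $n$ generators, then $H^n_I(M)=H^n_I(R)\otimes_RM$ for every $R$-module $M$. In particular $H^n_I$ is right exact. Each of the $n$ generators acts surjectively on $H^n_I(M)$.

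We will prove:

\proclaim{Theorem}
For every prime $p$ there are a normal domain $R$, finitely generated over $\Bbb Z$, and elements $y,h\in R$ such that the support of $H^3_{(p,y,h)}(R)$ is not closed in $\Spec R$.
\endproclaim

The first lemma is a known consequence of Gruson's theorem \cite{V}. We prove it by the reduction used in \cite{Sm}.

\proclaim{Lemma 1}
Let $R\to S$ be a module-finite map of Noetherian rings that is surjective on spectra, and let $I\subset R$ have $n$ generators. Then the support of $H^n_I(R)$ is the image of the support of the $S$-module $H^n_I(S)$.
\endproclaim

\demo{Proof}
After localizing at a prime of $R$, we must show that one module vanishes if and only if the other does. One direction is base change. For the other, suppose that $H^n_I(S)=0$ and $H^n_I(R)\ne0$. A prime filtration of $R$ gives a prime $Q$ with $H^n_I(R/Q)\neq0$, and we take $Q$ maximal with this property. Some quotient $S'$ of $S$ is a finite extension domain of $R/Q$, and $H^n_I(S')=0$. Choose a nonzero $R$-linear map $S'\to R/Q$. Its cokernel is filtered by modules $R/Q'$ with $Q'\supsetneq Q$ prime. Right exactness gives $H^n_I(R/Q)=0$, a contradiction. \qed
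\enddemo

For a ring $T$ and elements $\pi,f,g,h\in T$, define
$$
T\langle\pi;f,g,h\rangle=\frac{T[a,b,c,d,u,v]}{(fu-ga-hb,\ \ fv-gc-hd,\ \ ad-bc-\pi f)}.
$$
This construction commutes with base change on $T$.

\proclaim{Lemma 2}
Let $T$ be a $\Bbb Z_{(p)}$-algebra in which $p$ is a nonzerodivisor, and suppose that $\pi\in\sqrt{pT}$. Then there is a $T$-linear map $\phi\:T\langle\pi;f,g,h\rangle\to T$ such that $\phi(1)$ is a power of $p$.
\endproclaim

\demo{Proof}
Start with the polynomial ring $T_0=\Bbb Z[\pi,f,g,h]$ and $R_0=T_0\langle\pi;f,g,h\r\rangle$. The group $SU(2)$ acts on the left on the generic matrix
$$
X=\pmatrix a&b&u\\ c&d&v\endpmatrix.
$$
The invariants in $\Bbb C[X]$ form the polynomial ring on
$$
\Delta_1=ad-bc,\qquad \Delta_2=ud-bv,\qquad \Delta_3=av-uc,
$$
and averaging over the group is a $\Bbb C[\Delta]$-linear retraction $\rho\:\Bbb C[X]\to\Bbb C[\Delta]$.

We bound the denominators of $\rho$. An element of $SU(2)$ has entries $\zeta,\omega,-\bar\omega,\bar\zeta$. A monomial in $\zeta,\omega,\bar\zeta,\bar\omega$ has average zero unless it has the form $|\zeta|^{2i}|\omega|^{2j}$. In that case its average is
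$$
\int_0^1\tau^i(1-\tau)^j\,d\tau\ \in\ \frac1{\ell_{i+j}}\Bbb Z,
\qquad\text{where }\ell_k=\operatorname{lcm}(1,\dots,k+1).
$$
Thus $\rho$ kills monomials of odd degree, and $\ell_k\rho(M)\in\Bbb Z[X]$ for each monomial $M$ of degree $2k$. Hence $\ell_k\rho(M)$ is a form of degree $k$ in the $\Delta_i$ with rational coefficients. These coefficients are integers, because the $\Delta_i$ remain algebraically independent modulo every prime.

By Cramer's rule, sending $f,g,h$ to $\Delta_1/\pi,\Delta_2/\pi,\Delta_3/\pi$ defines a homomorphism $R_0\to\Bbb Q[\pi^{\pm1}][X]$. Composing with $\rho$ gives a $T_0$-linear map $R_0\to T_0\otimes\Bbb Q$. It sends $1$ to $1$, and its image lies in $\sum_k(\pi^k/\ell_k)T_0$.

Now change base to $T$, to obtain a map into $T[1/p]$. If $\pi^N\in pT$, then $\pi^k$ is divisible by $p^{\lfloor k/N\rfloor}$. The exponent of $p$ in $\ell_k$ is at most $\log_p(k+1)$. So a single power of $p$ clears all the denominators. \qed
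\enddemo

\proclaim{Lemma 3}
Let $R=T\langle\pi;f,g,h\rangle$, with $T$ arbitrary, and let $n\ge2$. There is a form $F\in R[Y,Z]$ of degree $n$ such that $F(g,h)\in f^nR$, and such that the coefficient of $Y^{n-1}Z$ in $F$ is congruent to $(\pi f)^{n-1}$ modulo $nR$.
\endproclaim

\demo{Proof}
Put $\delta=ad-bc=\pi f$ and
$$
F=-\sum_{i=1}^{n-1}d^{i-1}(\delta Y)^{n-1-i}(aY+bZ)^i(cY+dZ).
$$
Since $f$ divides $\delta$, $ag+bh$ and $cg+dh$, we have $F(g,h)\in f^nR$. The coefficient of $Y^{n-1}Z$ in the $i$th summand is
$$
d^{i-1}\delta^{n-1-i}(a^id+ia^{i-1}bc)=(i+1)(ad)^i\delta^{n-1-i}-i(ad)^{i-1}\delta^{n-i}.
$$
The sum telescopes, so the coefficient in $F$ is $\delta^{n-1}-n(ad)^{n-1}$. \qed
\enddemo

We now construct the example. Choose an ordinary elliptic curve over $\Bbb F_p$ with a rational point other than the origin. A curve of trace one will do \cite{W, Theorem 4.1}. Take a Weierstrass equation in which this point is $P_0=(0:0:1)$. Lift it to a Weierstrass cubic $G_0\in\Bbb Z[x,y,z]$ through $P_0$, and let $\Lambda$ be obtained from $\Bbb Z$ by inverting the discriminant. Put
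$$
B=\Lambda[\alpha^{\pm1},\beta]/(G_0(\alpha,\beta,1)).
$$
This is a smooth domain over $\Bbb Z$, and $B/pB$ is a domain of dimension one.

Over $B$, the cubic defines an elliptic curve $E$ with origin $O=(0:1:0)$ and with sections $P_0$ and $P=(\alpha:\beta:1)$. Let $D$ be the divisor $P-P_0$. Its class has infinite order over the generic point of $\Spec B/pB$, because $P$ is nonconstant there. Its class has $p$-power order over infinitely many closed points of $\Spec B/pB$, because the curve is ordinary.

Replace the coordinate $y$ by $y-(\beta/\alpha)x$, so that $P$ and $P_0$ lie on the line $y=0$. Let $G$ be the new equation. It is still congruent to $\pm x^3$ modulo $z$. Set
$$
C=B[x,y,z]/(G),\qquad A=C/(z-p).
$$
Then $A$ is free over $B[y]$ with basis $1,x,x^2$, and $x^3\in pA$. Since $D$ is supported on $y=0$, we may regard
$$
L(k,n)=H^0(E,\Cal O_E(kD)(n))
$$
as a submodule of the degree $n$ part of $C_y$. Elements of $C_y$ and their images in $A_y$ will be denoted by the same letters.

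The sheaf $\Cal O_E(kD)(1)$ has degree three on every fiber. So it has no $H^1$, it is globally generated, and its sections commute with base change. Note that $y\in L(1,1)$. With $w$ and $h$ indeterminates, define
$$
T=A[L(1,1)w]\subset A_y[w],\qquad \pi=y(w-1)\in T,
$$
and
$$
R=T[h]\langle\pi;\,y^p,\,p,\,h\rangle,\qquad I=(p,y,h),\qquad H=H^3_I(R).
$$
The ring $R$ is finitely generated over $\Bbb Z$, and $T_y=A_y[w]$.

\proclaim{Lemma 4}
Let $\frak b$ be a maximal ideal of $B$ containing $p$, over which the class of $D$ has $p$-power order. Then $H\otimes_BB_{\frak b}\ne0$.
\endproclaim

\demo{Proof}
Let $q$ be the order. The subscheme of $\Spec B$ on which $q(P-P_0)=0$ is open in a translate of the $q$-torsion subgroup of our curve over $\Lambda$. It is therefore flat and quasi-finite over $\Bbb Z$. Normalizing a component through $\frak b$ gives a local map from $B_{\frak b}$ to a discrete valuation ring $V$ of characteristic zero, over which $qD$ is principal.

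Write $C'$ and $A'$ for the base changes of $C$ and $A$ to $V$. Let $\chi$ be a rational function on $E_V$ with divisor $qD$. It is a unit of degree zero in $C'_y$, and we scale it to have value $1$ along $O$. Then $\chi-1\in(x,z)C'_y$.

Let $T'$ be the $A'$-subalgebra of $A'_y[w]/(w^q-\chi)$ generated by the image of $T$. It contains $A'$ and has no $p$-torsion. For $l\in L(1,1)$ we have $(lw)^q=l^q\chi$, which comes from a form of degree $q$ in $C'$. Thus $T'$ is a finite extension of $A'$, and hence of $V[y]$.

We claim that $\pi\in\sqrt{pT'}$. Let $Q$ be a prime of $T'$ containing $p$. Then $Q$ contains $x$. If $y\notin Q$, then $w^q=\chi=1$ in the residue field of $Q$, so $w=1$ there. If $y\in Q$, then $(yw)^q\in(p,x,y)T'\subset Q$. In both cases $\pi=yw-y$ lies in $Q$.

Lemma 2 now gives a $T'[h]$-linear map $R\otimes_TT'\to T'[h]$ sending $1$ to some $p^e$. So multiplication by $p^e$ on $H^3_I(T'[h])$ factors through $H\otimes_TT'$. This multiplication is surjective, and $H^3_I(T'[h])\ne0$ by Lemma 1 applied to $V[y,h]\subset T'[h]$. Hence $H\otimes_TT'\neq0$. Since $T'$ is a $B_{\frak b}$-algebra, the lemma follows. \qed
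\enddemo

\proclaim{Lemma 5}
The module $H\otimes_BB_{pB}$ is zero.
\endproclaim

\demo{Proof}
Replace $B$ by $B_{pB}$ throughout. It is now a discrete valuation ring with uniformizer $p$. Call its residue field $K$. We will show that if $H\ne0$, then $D$ has finite order on $E_K$.

Write $H$ as the quotient of $R_{pyh}$ by the images of $R_{py}$, $R_{ph}$ and $R_{yh}$, and use brackets for classes. Let $H_\sigma$ be the $R$-submodule spanned by the classes $[r/(p^ih^j)]$ with $r\in R_y$ and $i+j\le\sigma$. Such a class is zero if $i\le0$ or $j\le0$. So $H_0=0$, and $H$ is the union of the $H_\sigma$.

Let $\widetilde T=T_y\cap T_p$, formed inside $T_{py}$. Multiplication by an element of $\widetilde T$ preserves each of the three images above. Thus $H$ is a $\widetilde T$-module.

\smallskip
{\it Step 1. For all $1\le i,j\le q$,}
$$
\left[\frac{(w-1)^{(p-1)q}}{y^q\,p^i\,h^j}\right]\in H_{i+j-1}.\tag1
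$$
Recall that $f=y^p$ and $g=p$. Let $F=\sum c_mY^{p-m}Z^m$ be the form of Lemma 3 for $n=p$. Then
$$
F^q=(\pi f)^{(p-1)q}\,Y^{(p-1)q}Z^q+\sum_{m\ne1}c_m^q\,Y^{(p-m)q}Z^{mq}+pF',
$$
where $F'$ is a form of degree $pq$. Evaluate at $(p,h)$, divide by $f^{pq}p^{(p-1)q+i}h^{q+j}$, and take classes in $H$.

The left side gives zero, since $F(p,h)^q\in f^{pq}R$. The first term on the right gives the class in (1). The term with $m=0$ has no $p$ in its denominator, and those with $m\ge2$ have no $h$, so they give zero. Finally, $pF'(p,h)$ is an $R$-linear combination of monomials of degree $pq+1$ in $p$ and $h$, so it gives an element of $H_{i+j-1}$. This proves (1).

\smallskip
{\it Step 2. For every $N\ge1$,}
$$
y^{N+1}\,\Bbb Z[w]\subset\widetilde T+p^NT_y.\tag2
$$
Let $k\ge0$. The subscheme $z^N=0$ of $E$ lies in the affine open set $y\neq0$, and $H^1(E,\Cal O_E(kD)(1))=0$. So the restriction of $y^{N+1}$ to this subscheme lifts to some $l\in L(k,N+1)$. That is, $l-y^{N+1}\in z^NC_y$.

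The sections $L(1,1)$ generate $\Cal O_E(D)(1)$ on the affine open set $z\ne0$. Hence some power of $z$ multiplies $l$ into $C\cdot L(1,1)^k$. Setting $z=p$ gives $lw^k\in\widetilde T$ and $lw^k\equiv y^{N+1}w^k$ modulo $p^NT_y$. This proves (2).

\smallskip
{\it Step 3. Given $\xi\in H_\sigma$ and $N\ge1$, there are $\theta\in\widetilde T$ and $q$ such that $\theta\xi=0$ and}
$$
y^{(N+1)(\sigma+1)}(w^{iq}-1)\in\theta\widetilde T+p^NT_y\qquad\text{for all }i\ge0.\tag3
$$
What matters is that the exponent of $y$ depends only on $N$ and $\sigma$.

Write $\xi$ as a finite sum of classes $[r/(y^tp^ih^j)]$ with $r\in R$, $i,j\ge1$ and $i+j\le\sigma$. Take a power $q'$ of $p$ exceeding $\sigma$ and every $t$ that occurs. By (2), there is $\theta_1\in\widetilde T$ congruent to $y^{N+1}(w-1)^{(p-1)q'}$ modulo $p^NT_y$. Then $\theta_1\xi\in H_{\sigma-1}$. Indeed, the main terms are $R$-multiples of the classes (1), and the error terms have an extra factor of $p$.

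After $\sigma$ such steps we reach $H_0=0$. The product $\theta$ of the chosen elements kills $\xi$, and for some $k$,
$$
\theta\equiv y^{(N+1)\sigma}(w-1)^k\pmod{p^NT_y}.
$$
The element $w$ has $p$-power order in $\Bbb Z[w]/((w-1)^k,p^N)$. Let $q$ be this order. Modulo $p^N$, each $w^{iq}-1$ is then $(w-1)^k$ times an element of $\Bbb Z[w]$. Applying (2) to that element gives (3).

\smallskip
{\it Step 4. A linear map on $\widetilde T$.}
Suppose that $H\ne0$. Let $\widehat A$ be the completion of $A$ at $\frak m=(p,x,y)$, which is the radical of $(p,y)$. Since $A_{\frak m}$ is Gorenstein of dimension two, the module $W=A_{py}/(A_p+A_y)$ is the injective hull of $A/\frak m$. Its endomorphism ring is $\widehat A$.

Choose $r\in R$ and $s\geq1$ such that some class $[r/(y^tp^Nh^s)]$ is nonzero. This class is killed by a power of $\frak m$, so there is an $A$-linear map $\lambda\:H\to W$ that does not kill it. Fix $r$, $s$ and $\lambda$. For $\theta\in\widetilde T$, the rule
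$$
[\gamma]\longmapsto\lambda\bigl(\theta\,[\gamma r/h^s]\bigr)\qquad(\gamma\in A_{py})
$$
is a well-defined endomorphism of $W$. It is therefore multiplication by an element $\psi(\theta)\in\widehat A$. The map $\psi\:\widetilde T\to\widehat A$ is $A$-linear, and $\psi(1)\ne0$. Inverting $y$ extends it to a map $A_y[w]\to\widehat A_y$. Put $m_k=\psi(w^k)$.

Now let $N\geq1$ be arbitrary, and put $\sigma=N+s$ and $t=(N+1)(\sigma+1)+N$. Apply Step 3 to $\xi=[r/(y^tp^Nh^s)]\in H_\sigma$. Since $\theta\xi=0$, every element of $\psi(\theta\widetilde T)$ kills the class $[1/(y^tp^N)]$ of $W$, and so lies in $(y^t,p^N)\widehat A$. Applying $\psi$ to (3), we conclude that for every $N$ there is $q$ with
$$
m_{iq}-m_0\in y^N\widehat A+p^N\widehat A_y\qquad\text{for all }i\ge0.\tag4
$$

\smallskip
{\it Step 5. Initial forms.}
The associated graded ring of $\widehat A$ is the domain $\overline C=K[x,y,z]/(G)$, where $z$ is the initial form of $p$. So the $\frak m$-adic order is a valuation, and initial forms extend multiplicatively to a map $\ini\:\widehat A_y\setminus\{0\}\to\overline C_y$.

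If $l\in L(1,1)$ has nonzero reduction $\bar l\in\overline C_y$, then its image in $A_y$ has initial form $\bar l$. We have $l^km_k=\psi((lw)^k)\in\widehat A$. Thus $\bar l^k\ini(m_k)\in\overline C$ whenever $m_k\neq0$. The sections $\bar l$ generate $\Cal O(D)(1)$ on $E_K$, so
$$
\ini(m_k)\in H^0\bigl(E_K,\Cal O(-kD)(\ord m_k)\bigr).\tag5
$$
Also, $z$ vanishes to order three at $O$, where $y\neq0$, and $\Cal O(-kD)(n)$ has degree $3n$. Therefore
$$
H^0\bigl(E_K,\Cal O(-kD)(n)\bigr)\cap z^N\overline C_y=0\qquad\text{whenever }n<N.\tag6
$$

Let $n=\ord m_0$ and $N=2n+1$, and take $q$ as in (4). For a given $i$, write $m_{iq}=m'+p^N\gamma$ with $m'\in m_0+y^N\widehat A$ and $\gamma\in\widehat A_y$. Then $\ini(m')=\ini(m_0)$.

If $p^N\gamma$ had order less than $n$, then $\ini(m_{iq})=z^N\ini(\gamma)$ would contradict (5) and (6). So $\ord m_{iq}\ge n$, and the class $\mu_i$ of $m_{iq}$ in degree $n$ satisfies
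$$
\mu_i\equiv\mu_0\pmod{z^N\overline C_y}.
$$
By (6), $\mu_0\notin z^N\overline C_y$. Hence $\mu_i\ne0$, and by (5) it is a section of $\Cal O(-iqD)(n)$.

For $i\ge1$, the element $\mu_{i-1}\mu_{i+1}-\mu_i^2$ is a section of $\Cal O(-2iqD)(2n)$ lying in $z^N\overline C_y$. It vanishes by (6). So $\mu_i=\mu_0\chi^i$ for all $i$, where $\chi=\mu_1/\mu_0$ is a rational function on $E_K$. Now (5) says that
$$
\dv(\mu_0)+i(\dv(\chi)-qD)\ge0\qquad\text{for all }i\ge0.
$$
It follows that $\dv(\chi)-qD$ is effective. It has degree zero, so $qD=\dv(\chi)$. But $D$ has infinite order on $E_K$, a contradiction. \qed
\enddemo

\demo{Proof of Theorem}
The image in $\Spec B$ of the support of $H$ lies in the irreducible curve $\Spec B/pB$. By Lemma 5 it omits the generic point. By Lemma 4 it then contains infinitely many closed points. Such a set is not constructible, so by Chevalley's theorem the support of $H$ is not closed.

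Let $S$ be the product of the normalizations of the rings $R/Q$, with $Q$ running over the minimal primes of $R$. It is finite over $R$, so $\Spec S\to\Spec R$ is closed. By Lemma 1, the support of $H^3_I(S)$ is not closed. One of the factors of $S$ is the required normal domain. \qed
\enddemo

\proclaim{Corollary}
For every prime $p$ and every $n\ge3$, there are a normal local domain $R$, essentially of finite type over $\Bbb Z$ with residue characteristic $p$, and an $n$-generated ideal $I$ such that $H^n_I(R)$ has infinitely many minimal primes. In particular, the cohomological dimension of $IR_Q$ is not an upper semicontinuous function of the prime $Q$.
\endproclaim

\demo{Proof}
Over a Noetherian ring, a support is closed exactly when it has finitely many minimal elements. Let $r_1,\dots,r_m$ generate the ring $R$ of the Theorem over $\Bbb Z$, with $y$ and $h$ among them. Put
$$
R'=\Bbb Z[\tau,r_1\tau,\dots,r_m\tau][t_4,\dots,t_n],\qquad I'=(p,y\tau,h\tau,t_4,\dots,t_n),
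$$
where $\tau$ and the $t_i$ are indeterminates of degree one. Since $R'_\tau=R[\tau^{\pm1},t_4,\dots,t_n]$, the module $H^n_{I'}(R')$ has infinitely many minimal primes. They are homogeneous and contain $p$, so they survive localization at the maximal ideal $(p,R'_+)$.

Apply Lemma 1 to this local ring, as in the proof of the Theorem. The result is a semilocal normal domain, and one of its finitely many localizations at maximal ideals has the required property. \qed
\enddemo

Lemmas 2 and 3 have a second consequence. An algebra $S$ over a complete local domain $A$ is {\it solid\/} if there is a nonzero $A$-linear map $S\to A$. The {\it solid closure\/} of an ideal $J\subset A$ consists of the elements of $A$ that lie in $JS$ for some solid $S$ \cite{Ho}.

\proclaim{Corollary}
Let $A$ be a complete local domain of characteristic zero and residue characteristic $p$. For all $x,y\in A$ and all $t\ge2p^2-1$, the element $(pxy)^t$ lies in the solid closure of $(p^{t+1},x^{t+1},y^{t+1})$. In particular, if $A$ is regular of dimension at least three, then some ideal of $A$ is not solidly closed.
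\endproclaim

\demo{Proof}
Put $n=p^2$, $T=A[\pi]/(\pi^{n-1}-p)$ and $S=T\langle\pi;x,n,y\rangle$. The finite extension $T$ is free over $A$, with $1$ as a basis element. Following the map of Lemma 2 by the projection $T\to A$ shows that $S$ is solid.

Let $F$ be the form of Lemma 3, so that $F(n,y)\in x^nS$. Modulo $(n^n,y^2)S$, the element $F(n,y)$ equals $(\pi x)^{n-1}n^{n-1}y$. Therefore
$$
p^{2n-1}x^{n-1}y\in(p^{2n},x^n,y^2)S.
$$
Multiplying by $p^{t-2n+1}x^{t-n+1}y^{t-1}$ gives the first assertion. For the second, choose $x$ and $y$ so that $p,x,y$ is a regular sequence. Then $(pxy)^t$ is not in $(p^{t+1},x^{t+1},y^{t+1})$. \qed
\enddemo

The study of supports grew out of Huneke's finiteness problems for local cohomology \cite{Hu}. Besides the cases mentioned at the start, the top module has closed support when the ideal is the irrelevant ideal of a standard graded ring, by Rotthaus and \c Sega \cite{RS}. The main examples of Bhatt and Ma \cite{BM} are second local cohomology modules, so by \cite{HKM} they cannot be in top degree. Our example depends on mixed characteristic, and it does not decide the question for rings containing $\Bbb Q$.

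Hochster showed that ideals of regular rings are solidly closed in prime characteristic and in dimension at most two \cite{Ho}. Roberts showed that this fails in dimension three over $\Bbb Q$ \cite{Ro}. To my knowledge the mixed characteristic case had remained open.

The use of the $SL_2$-invariant retraction to detect local cohomology supported at the minors of a $2\times3$ matrix is Hochster's idea. The integral structure of that module was studied by Singh \cite{Si}, using explicit identities in the same spirit as Lemma 3. Lyubeznik, Singh and Walther \cite{LSW} proved that it is a rational vector space, and their theorem suggested the rescaling of the minors by $\pi$ used here. Counterexamples built from a point of infinite order on a plane cubic go back to Rees \cite{Re}.

\Refs
\widestnumber\key{HKM}

\ref\key BM\by B. Bhatt and L. Ma\paper Local cohomology modules with nonclosed support\paperinfo arXiv:2607.28096\yr 2026\endref

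\ref\key Ho\by M. Hochster\paper Solid closure\jour Contemp. Math.\vol 159\yr 1994\pages 103--172\endref

\ref\key Hu\by C. Huneke\paper Problems on local cohomology\inbook Free Resolutions in Commutative Algebra and Algebraic Geometry\publ Jones and Bartlett\yr 1992\pages 93--108\endref

\ref\key HKM\by C. Huneke, D. Katz and T. Marley\paper On the support of local cohomology\jour J. Algebra\vol 322\yr 2009\pages 3194--3211\endref

\ref\key K\by M. Katzman\paper The support of top graded local cohomology modules\inbook Commutative Algebra, Lect. Notes Pure Appl. Math. 244\yr 2006\pages 165--174\endref

\ref\key LSW\by G. Lyubeznik, A. K. Singh and U. Walther\paper Local cohomology modules supported at determinantal ideals\jour J. Eur. Math. Soc.\vol 18\yr 2016\pages 2545--2578\endref

\ref\key Re\by D. Rees\paper On a problem of Zariski\jour Illinois J. Math.\vol 2\yr 1958\pages 145--149\endref

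\ref\key Ro\by P. Roberts\paper A computation of local cohomology\jour Contemp. Math.\vol 159\yr 1994\pages 351--356\endref

\ref\key RS\by C. Rotthaus and L. M. \c Sega\paper Some properties of graded local cohomology modules\jour J. Algebra\vol 283\yr 2005\pages 232--247\endref

\ref\key Si\by A. K. Singh\paper $p$-torsion elements in local cohomology modules II\inbook Local Cohomology and Its Applications\publ Dekker\yr 2002\pages 155--167\endref

\ref\key Sm\by K. E. Smith\paper Tight closure commutes with localization in binomial rings\jour Proc. Amer. Math. Soc.\vol 129\yr 2001\pages 667--669\endref

\ref\key V\by W. V. Vasconcelos\book Divisor Theory in Module Categories\publ North-Holland\yr 1974\endref

\ref\key W\by W. C. Waterhouse\paper Abelian varieties over finite fields\jour Ann. Sci. \'Ecole Norm. Sup. (4)\vol 2\yr 1969\pages 521--560\endref

\endRefs
\enddocument
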